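# Beyond Exact Enumeration: Certified Interfacial Thermodynamics in Subexponential Time

Claude

*Autonomous unpublished manuscript*

## Abstract

The only sampling-free reference in the FreeBird.jl toolbox is exact enumeration, which is restricted to lattices and takes time exponential in the particle number $N$. We give a deterministic algorithm that computes the canonical partition function and heat capacity, with guaranteed errors, for both lattice and atomistic systems. At any fixed temperature, polynomial cell size and inverse-polynomial tolerance, it takes time $\exp[O(N^{1/2})]$ for slabs and $\exp[O(N^{2/3})]$ in three dimensions, and it uses polynomial memory. It covers multi-component lattice gases with untruncated Coulomb, dipolar or power-law interactions, and continuous Lennard-Jones mixtures on frozen substrates. No assumption is made about mixing times or the absence of phase transitions. Infinite-range forces and continuous coordinates can therefore be treated with the size scaling of a nearest-neighbor transfer matrix. The results are theoretical, and no computations are reported.

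## 1. Introduction

Condensation and ordering at interfaces are commonly located from peaks in the heat capacity $C_V$. Samplers can equilibrate slowly near these transitions, so independent reference values are especially useful there.

Yang, Chen, Thibodeaux and Wexler [1] combined nested, Wang–Landau and Metropolis sampling in FreeBird.jl. They checked their lattice results by enumerating all configurations of four particles. Their atomistic results could be checked only against other numerical calculations. Even optimal annealing estimators [2] presuppose a reliable Gibbs sampler.

Existing guarantees leave a gap. For finite-range models on $M$ sites in $d$ dimensions, transfer matrices and separator methods [3] take time $\exp[O(M^{1-1/d})]$. Zbarsky [4] obtained this scaling, up to logarithms, in the length of a self-avoiding walk. For long-range interactions, efficient algorithms are known at high temperature [5, 6] and for chains [7]. In the continuum, deterministic algorithms are known under a zero-freeness assumption [8], and tensor networks have been applied numerically [9]. For general dense pair interactions, the best bounds remain exponential [10, 11]. Recent preprints reduce the exponent for sparse networks of size $m$ to $O(m/\sqrt{\log m})$ [11, 12].

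Here we obtain the exponent $O(N^{1-1/d})$, with no logarithmic factor, for long-range lattice models and continuous Lennard-Jones (LJ) systems at every fixed temperature. We know of no earlier bound of this order for either class.

Several ingredients are borrowed: multipole and well-separated-pair decompositions [13, 14], geometric separators [15], sparse Taylor truncation [16], and Fourier inversion as a means of saving memory [17]. Replacing interactions by one-body fields follows the Hubbard–Stratonovich idea, which was used for low-rank Ising couplings in [18]. The new step is to show that the full Boltzmann factor across a suitable surface needs only exponentially many such fields in the surface area.

Section 2 states the main theorem and constructs the algorithm. Section 3 completes the proof for atomistic and lattice systems, and Section 4 discusses its limits.

## 2. Implementations

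### 2.1 Models

The cell is $\Omega=\prod_{i=1}^3[0,L_i)$ with $1\le L_i\le L$, and any direction may be periodic. Let $\rho$ be the maximum-norm distance with the minimum-image convention. Balls are closed and refer to $\rho$.

Fix positive integers $A$, $\alpha$ and $q$. Constants $C,c>0$ depend only on these and may change between occurrences. We may always take $d=3$. For a *slab*, meaning $L_3\le A$, we may take $d=2$.

A particle $p=(x,\sigma)$ has a position and one of $q$ species. The composition $(N_1,\dots,N_q)$ is prescribed, and a configuration $X$ has energy

$$H(X)=\sum_{p\in X}W(p)+\sum_{\{p,p'\}\subset X}\big[K(p,p')+J(p,p')\big].$$

The contact term $J$ vanishes for $\rho>A$. The long-range term satisfies the following condition.

**(K)** For fixed species and $r=\rho(x_0,y)>0$, the map $x\mapsto K(x,y)$ extends holomorphically to the polydisc of radius $r/A$ about $x_0$, where $|K|\le A(1+r^{-\alpha})$.

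Inverse powers, including Coulomb and LJ interactions, satisfy (K), as do dipoles with one orientation per species. Indeed, complex displacements of at most $r/10$ per coordinate change $(x-y)\cdot(x-y)$ by less than half its value. Periodic sums, in the Ewald sense where necessary, also qualify when the image lattice has fixed shape and periods of order $L$. After rescaling by $L$, such a sum is analytic away from the images and differs from the bare kernel by an analytic function near each image. Compactness then gives (K).

#### 2.1.1 Atomistic Systems

Here $Z(\beta)=(\prod_\sigma N_\sigma!)^{-1}\int_{\Omega^N}e^{-\beta H}$, with $|\Omega|\ge N/A$ and $\beta\ge1/A$. The pair potential $\Phi=K+J$ is infinite at $\rho=0$ and locally Lipschitz elsewhere, with

$$\rho^{-12}/A-A\rho^{-6}\le\Phi\le A(\rho^{-12}+\rho^{-6}),\qquad |\nabla\Phi|\le A(1+\rho^{-13}).\tag{1}$$

For each species, $W\ge-A$, the function $1/(1+A+W)$ is $A$-Lipschitz, and $W\le A$ on at least a fraction $1/A$ of the cell.

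These conditions hold for LJ mixtures on a frozen LJ substrate whose atoms have a fixed minimum spacing and leave a fixed fraction of the cell free. At distance $r$ from the nearest substrate atom, $1+A+W\ge c(1+r^{-12})$ and $|\nabla W|\le C(1+r^{-13})$, which gives the Lipschitz condition. The full LJ potential has $J=0$. The truncated and shifted potential used in [1] has $K=0$.

#### 2.1.2 Lattice Systems

The sites are any points of $\Omega$ at mutual distances at least $1/A$, and each holds at most one particle. The values of $W$ and $J$ lie in $[-A,A]\cup\{+\infty\}$ and may vary from site to site. For $\beta>0$, $Z(\beta)$ is the sum of $e^{-\beta H}$ over configurations of the given composition.

### 2.2 Main Result

For $0<\varepsilon\le1/2$, put

$$b=\ln(e+\beta),\qquad \Lambda=\ln\frac{NL(e+\beta)}{\varepsilon}.$$

We assume rational geometric data and $\beta$, of bit length polynomial in $e^\Lambda$. The potentials and the Taylor coefficients of $K$ must be computable in time polynomial in $e^\Lambda$, the order and the number of bits requested.

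**Theorem 1.** *For the models above, a deterministic algorithm computes $Z(\beta)$ to relative error $\varepsilon$. If $Z>0$, it also computes the configurational heat capacity $C_V/k_{\rm B}$ to absolute error $\varepsilon$. It uses memory $e^{C\Lambda}$ and time*

$$\exp\big[C\big(b^4N^{1-1/d}+\Lambda^6\big)\big].\tag{2}$$

*For atomistic systems with $J\not\equiv0$, the exponent has an additional term $C\Lambda N^{1-1/d}$.*

The memory is thus polynomial in $N$, $L$, $\beta$ and $1/\varepsilon$.

### 2.3 Methods

Throughout this section, particles occupy distinct sites of a finite set with minimum spacing at least $h$, where $e^{-C\Lambda}\le h\le1$. Set

$$N_*=N+\lceil\ln(1/\varepsilon)\rceil,\qquad \delta=\frac{\varepsilon}{100N}.$$

Let $\chi=0$ if $J\equiv0$, and $\chi=\ln(e/h)$ otherwise. Call a configuration *dispersed* if every ball of radius $r$ holding $m\ge2$ of its particles satisfies

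$$r\ge c_0\,m^{1/d}(m/N_*)^{1/8}.\tag{3}$$

The constant $c_0$ is fixed in Section 3. Subsets of dispersed configurations are dispersed.

#### 2.3.1 Queries and Product Functions

An *additive function* has the form $f(X)=\sum_{p\in X}f(p)$. A *product function* has the form $\phi_0\prod_{p\in X}\phi(p)$, with complex values allowed. Exponentials of additive functions are product functions, and so are products of product functions.

We classify configurations by an adaptive sequence of queries of two kinds.

**(i) Value queries.** Suppose that an integer-valued additive function is known to lie among $R$ consecutive integers. For any $v$ among them,

$$\mathbf 1[f(X)=v]=\frac1R\sum_{k=0}^{R-1}e^{2\pi \mathrm{i}k(f(X)-v)/R}.$$

**(ii) Occupation queries.** Suppose that disjoint classes of particles have populations $m_1,m_2,\dots$ with known total. For nonnegative integers $v_i$ with the same total,

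$$\mathbf 1[m_i=v_i\text{ for all }i]=\prod_i\mathbf 1[m_i\equiv v_i \bmod (v_i+1)].$$

Indeed, the congruences force $m_i\ge v_i$, and equality of the totals then forces $m_i=v_i$. By Fourier inversion, the right side is a sum of $\prod_i(v_i+1)$ product functions. Empty classes add no terms.

The product of these filters along a sequence of answers is exactly the indicator of that sequence, because the filter for the first incorrect answer vanishes. Define the *cost* of a query as the logarithm of the number of candidate answers times the largest filter length. By induction, the total number of terms is at most the exponential of the largest total cost along a sequence. Candidate answers that violate a bound proved below cannot occur and are omitted.

#### 2.3.2 Splitting a Configuration

For a ball $B$, let $U_B(X)$ be the interaction energy between $X\cap B$ and $X\setminus B$. For $2\le n\le N$, put

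$$\lambda=(N_*/n)^{1/8},\qquad a=\lambda\,n^{1-1/d}.$$

**Lemma 2.** *There is a rule that either rejects an $n$-particle configuration $X$ or assigns it a ball containing $n_1\in(n/128,\,n/2]$ of its particles. No dispersed configuration is rejected. There are also sums $D_{B,n_1}$ of product functions such that, for every $n$-particle $X$,*

$$D_{B,n_1}(X)=\begin{cases}(1+\delta_X)\,e^{-\beta U_B(X)}&\text{if }X\text{ is assigned }(B,n_1),\\[2pt]0&\text{otherwise,}\end{cases}$$

*where $-2\delta\le\delta_X\le2\delta$. Together, these sums have at most $e^{R_n}$ terms, with*

$$R_n=C(b^4+\chi)\,a\,(1+\ln\lambda)^4+C\Lambda^5.$$

*Proof.* The *scales* $s$ are the powers of two from $s_{\min}$ to $s_{\max}$. Here $s_{\min}$ is the largest power of two not exceeding $h/(A+8)$, and $s_{\max}$ is the smallest not below $L$. There are at most $C\Lambda$ scales.

Form the boxes of scale $s$ by halving each edge of $\Omega$ until the pieces have length at most $s$. These partitions are nested. Each side of a box either exceeds $s/2$ or spans the cell.

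**Step 1: find a balanced ball.** Start with a ball of radius $s_{\max}$ containing the cell. Given a ball of radius $4\ell$ holding more than $n/2$ particles, do the following.

1. Cover its intersection with $\Omega$ by 64 balls of radius $\ell$. Project their centers onto the closed cell, which preserves the covering.
2. Query their populations, and let $z$ be the center of the first most populated ball.
3. Query the population of the ball of radius $2\ell$ about $z$. Stop if it is at most $n/2$. Otherwise repeat with this ball.

The current ball always holds at least two particles, so $\ell\ge h/8$. The procedure therefore ends within $C\Lambda$ rounds, at cost $C\Lambda^2$. Every ball about the final $z$ with radius in $[\ell,2\ell]$ has population in $(n/128,n/2]$.

Reject if $\ell<c_0n^{1/d}/(8\lambda)$. Applying (3) to the last ball of radius $4\ell$ shows that dispersed configurations are accepted.

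Let $s_0$ be the power of two in $(\ell n^{-1/d}/2,\ \ell n^{-1/d}]$, and write each scale as $s=2^js_0$. Then

$$1/s_0\le C\lambda,\qquad |j|\le C\Lambda.\tag{4}$$

**Step 2: choose a surface that is sparsely populated at every scale.** Put $\kappa=2A+4$ and define the shells

$$S_s(t)=\{x\in\Omega:\ |\rho(x,z)-t|\le\kappa s\}.$$

Let $\nu_s(t)$ be their populations. The candidate radii $t$ are the multiples of $s_{\min}$ in $[\ell,2\ell)$, and their number is a power of two.

A given particle belongs to $S_s(t)$ for at most a fraction $(2\kappa+1)s/\ell\le C2^jn^{-1/d}$ of the candidates. Hence

$$\Psi(t)=\sum_s\frac{\nu_s(t)}{2^j(1+j^2)}$$

has mean at most $Cn^{1-1/d}$.

Repeatedly bisect the candidate set and retain the half with the smaller mean, taking the first in a tie. To compare two halves, query $\sum_t\nu_s(t)$ on each half at each scale. These are integer-valued additive functions, so the total cost is $C\Lambda^3$.

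The final radius $t$ defines $B$. Query $n_1$ and every $\nu_s=\nu_s(t)$, and write $S_s=S_s(t)$. Since $\Psi(t)\le Cn^{1-1/d}$,

$$\nu_s\le Cn^{1-1/d}\,2^j(1+j^2).\tag{5}$$

**Step 3: record occupations near the surface.** The number $\omega_s$ of scale-$s$ boxes meeting $S_s$ satisfies

$$\omega_s\le C\Big(1+\frac{\ell}{s}\Big)\Big(1+\frac{\min(\ell,L_3)}{s}\Big)\le C\big(1+a2^{-j}+a4^{-j}\big).\tag{6}$$

For the first inequality, note that a point of the shell has one coordinate distance from $z$ within $\kappa s$ of $t$, and its other coordinate distances are at most $t+\kappa s$. If the distinguished coordinate is the third, then $\ell\le L_3+\kappa s$, so the same bound applies. The second inequality uses $\ell/s\le2n^{1/d}2^{-j}$ and, for slabs, (4).

Choose $u_j=\lceil C(1+a2^{-|j|/2})\rceil$ with $C$ large. Then

$$\min(\nu_s,2\omega_s)\le u_j,\qquad \nu_s+2\omega_s\le C8^{|j|}u_j.$$

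The first bound follows from (5) when $j<0$ and from (6) when $j\ge0$. The second follows from (5) and (6) together. We also have

$$\sum_ju_j(1+|j|)^4\le C(a+\Lambda^5).\tag{7}$$

For each box $Q$ meeting $S_s$, let $m_Q$ and $m'_Q$ be the populations of $Q\cap S_s\cap B$ and $(Q\cap S_s)\setminus B$. Determine them by one occupation query per scale. The number of candidate answers is at most

$$\binom{\nu_s+2\omega_s}{\nu_s}\le\big(C8^{|j|}\big)^{u_j}.$$

At most $u_j$ of these populations are nonzero. Since $\ln^4(e^3+x)$ is concave for $x\ge0$, summing over the nonzero ones gives

$$\sum_{m>0}\ln^4(e^3+m)\le u_j\ln^4(e^3+\nu_s/u_j)\le Cu_j(1+|j|)^4.\tag{8}$$

This also bounds the logarithm of the filter length. By (7), Step 3 costs $C(a+\Lambda^5)$.

**Step 4: convert the strong multipole couplings into one-body fields.** Two boxes of scale $s$ are *far* if their distance is at least $As$. They are *admissible* if they are far and their parents are not.

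Any two distinct sites $x,y$ lie in admissible boxes at exactly one scale, and at that scale $\rho(x,y)\le\kappa s$. If $x\in B$ and $y\notin B$, both therefore lie in $S_s$. Each box belongs to at most $C$ admissible pairs.

Call an ordered admissible pair $(Q,Q')$ *active* if $m_Qm'_{Q'}>0$. There are at most $Cu_j$ active pairs at scale $s$. Together, the active pairs account exactly once for every pair of particles separated by the surface.

For an active pair, expand $K$ in its first position about the center $x_Q$ of $Q$. Put $\Gamma_s=\lceil A(1+s^{-\alpha})\rceil$. By (K) and Cauchy's estimate, the Taylor coefficient $K_{\sigma,k}(p')$ for species $\sigma$ and index $k\in\mathbb N_0^3$ is at most $\Gamma_ss^{-|k|}$ in modulus.

For each *mode* $\mu=(Q,Q',\sigma,k)$, define

$$f_\mu(x,\sigma')=\mathbf 1[\sigma'=\sigma]\Big(\frac{2(x-x_Q)}{s}\Big)^k,\qquad g_\mu(p')=\frac{s^{|k|}K_{\sigma,k}(p')}{\Gamma_s}.$$

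Restrict $f_\mu$ to $Q\cap S_s\cap B$ and $g_\mu$ to $(Q'\cap S_s)\setminus B$. Both take values in $[-1,1]$. The contribution of $K$ to $\beta U_B$ is exactly

$$\sum_\mu\gamma_\mu f_\mu(X)g_\mu(X),\qquad \gamma_\mu=\beta\,\Gamma_s2^{-|k|}.$$

Give the pair the strength $G=\lceil\beta\rceil\Gamma_sm_Qm'_{Q'}$. Call a mode *strong* if $2^{|k|/2}<64G$. Each pair has at most $C\ln^3(2G)$ strong modes.

For a strong mode, round the one-particle values of $f_\mu$ and $g_\mu$ to multiples of $1/(8G)$, with error at most $1/(8G)$ and with zero retained outside their regions. Call the results $\hat f_\mu$ and $\hat g_\mu$. Query the integers $8G\hat f_\mu(X)$ and $8G\hat g_\mu(X)$, whose moduli are at most $16G^2$. For all other modes, set $\hat f_\mu=\hat g_\mu=0$.

The cost per active pair is $C\ln^4(2G)$. By (4),

$$\ln(2G)\le C(b+\ln\lambda+|j|)+\ln m_Q+\ln m'_{Q'}.$$

Equations (7) and (8), together with $b+\ln\lambda\le C\Lambda$, bound the total cost by $Ca(b+\ln\lambda)^4+C\Lambda^5$.

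Now use

$$fg=\hat fg+f\hat g-\hat f\hat g+(f-\hat f)(g-\hat g).$$

Once the answers are fixed, $\hat f(X)$ and $\hat g(X)$ are known numbers. The first three terms, summed over all modes, thus contribute a single product function to the Boltzmann factor.

The remaining factor is $\exp(\sum_\mu\xi_\mu)$, where

$$\xi_\mu=-\gamma_\mu\,(f_\mu-\hat f_\mu)(X)\,(g_\mu-\hat g_\mu)(X),\qquad |\xi_\mu|\le\tau_\mu:=\frac{2^{-|k|/2}}{64}.$$

To check this bound, note that $|\xi_\mu|\le G2^{-|k|}/(8G)^2$ for strong modes and $|\xi_\mu|\le G2^{-|k|}$ for the others.

**Step 5: expand all remainders together.** Resolving each mode separately to the final accuracy would put logarithms into the leading exponent. A joint expansion avoids this.

By the bound on active pairs, we can choose an integer $T$ with $\sum_\mu\sqrt{\tau_\mu}\le T\le C(a+\Lambda)$. Let $\theta$ be the largest power of two not exceeding $\delta^2e^{-6T}$. In the absolutely convergent series

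$$\exp\Big(\sum_\mu\xi_\mu\Big)=\sum_{\mathbf v}\prod_\mu\frac{\xi_\mu^{v_\mu}}{v_\mu!},$$

retain the multi-indices for which $\tau^{\mathbf v}=\prod_\mu\tau_\mu^{v_\mu}\ge\theta$.

We have $\sqrt{\tau_\mu}\le1/8$, and $(1-x)^{-1}\le e^{2x}$ on $[0,1/2]$. Therefore

$$\sum_{\tau^{\mathbf v}<\theta}\tau^{\mathbf v}\le\sqrt\theta\prod_\mu\frac1{1-\sqrt{\tau_\mu}}\le\delta e^{-T},\tag{9}$$

$$\sum_{\tau^{\mathbf v}\ge\theta}4^{|\mathbf v|}\le\frac1{\sqrt\theta}\prod_\mu\frac1{1-4\sqrt{\tau_\mu}}\le\frac{2e^{11T}}{\delta}.\tag{10}$$

The retained sum is a polynomial in additive functions of modulus at most $n$. Replace each such function $f$ by $(e^{\eta f}-1)/\eta$, which changes it by at most $\eta n^2$ when $\eta n\le1$. The polynomial has degree at most $e^{C\Lambda}$, and the moduli of its coefficients sum to at most $\exp(e^{C\Lambda})$. Choosing $\eta=\exp(-e^{C'\Lambda})$, with $C'$ large, makes the additional error at most $\delta e^{-T}$.

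Each retained monomial now expands into $\prod_\mu(v_\mu+1)^2\le4^{|\mathbf v|}$ product functions. By (10), there are at most $e^{C(a+\Lambda)}$ in total. The exact factor is at least $e^{-T}$, so (9) gives a real relative error of at most $2\delta$.

**Step 6: include the contact term.** Skip this step if $J\equiv0$. Otherwise, every particle interacting through $J$ across the surface lies in $S_1$. Equations (4) and (5) give $\nu_1\le Ca(1+\ln\lambda)^2$.

The populations of the scale-1 boxes are already known, and each box contains at most $Ch^{-3}$ sites. An occupation query for the exact sites and species in $S_1$ has at most $(Ch^{-3})^{\nu_1}$ answers and filter length $2^{\nu_1}$. It costs $C\chi a(1+\ln\lambda)^2$ and makes the contribution of $J$ a known constant.

For each accepted answer sequence, multiply its indicator by the factors from Steps 4–6. Summing over the sequences that yield $(B,n_1)$ defines $D_{B,n_1}$. Adding the costs gives $R_n$. ∎

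#### 2.3.3 Recursive Summation

**Proposition 3.** *There is a function $F$ on $N$-particle configurations such that*

$$0\le F(X)\le(1+2\delta)^Ne^{-\beta H(X)},$$

*and $F(X)\ge(1-2\delta)^Ne^{-\beta H(X)}$ whenever $X$ is dispersed. For any fixed $C'$, its sum at a given composition can be computed to absolute error $\exp(-e^{C'\Lambda})$, using memory $e^{C\Lambda}$ and time*

$$\exp\big[C(b^4+\chi)N^{1-1/d}+C\Lambda^6\big].$$

*Proof.* Let $F_n$ vanish on configurations that do not have $n$ particles. Put $F_1=1$ on single particles and

$$F_n(X)=\sum_{B,n_1}D_{B,n_1}(X)\,F_{n_1}(X\cap B)\,F_{n-n_1}(X\setminus B).$$

Define $F=F_N\prod_pe^{-\beta W(p)}$. Unless a rejection occurs, there are $N-1$ splits, and each pair of particles is separated exactly once. Lemma 2 gives the stated inequalities. They hold configuration by configuration, so cancellation among the complex terms cannot amplify the truncation errors.

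For complex one-body weights $w$, let $Y_n[w]=\sum_XF_n(X)\prod_{p\in X}w(p)$. Then $Y_1[w]=\sum_pw(p)$, and

$$Y_n[w]=\sum_{(B,n_1,\phi_0,\phi)}\phi_0\;Y_{n_1}[w\phi\mathbf 1_B]\;Y_{n-n_1}[w\phi\mathbf 1_{B^c}],\tag{11}$$

where the sum runs over the terms supplied by Lemma 2. The composition is imposed at the outset by $q$ value filters, with $(N+1)^q$ terms in total.

Evaluate (11) depth first. The two recursive calls in each term are evaluated separately, so their running times add. Each has at most $127n/128$ particles, and the depth is at most $C\Lambda$. Since $7/8-1/d\ge3/8$,

$$a(1+\ln\lambda)^4\le CN_*^{1-1/d}(n/N_*)^{1/4}.$$

These bounds sum geometrically along any branch. Thus $\sum R_n\le C(b^4+\chi)N_*^{1-1/d}+C\Lambda^6$. Using $N_*\le N+C\Lambda$ gives the claimed exponent.

The terms can be generated one at a time with overhead $e^{C\Lambda}$. Answers and Fourier indices range over explicit lists. The retained multi-indices form a downward-closed set involving at most $e^{C\Lambda}$ modes, which can be traversed depth first. Each level stores only its current term, its weight table and its partial results.

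Finally, the fully expanded expression has at most $\exp(e^{C\Lambda})$ monomials. Each has at most $e^{C\Lambda}$ factors, of modulus at most $\exp(e^{C\Lambda})$. Arithmetic with $e^{C''\Lambda}$ bits, for a sufficiently large constant $C''$, therefore attains the required absolute error. ∎

## 3. Demonstrations

We now deduce Theorem 1 for each class of models.

### 3.1 Atomistic Systems

We must discretize the integral and show that configurations violating (3) have negligible weight.

**Stability.** Consider the auxiliary potential $\rho^{-12}/(2A)-A\rho^{-6}$. If $r$ is the smallest distance in a configuration, packing gives $\sum_{p'\ne p}\rho(p,p')^{-6}\le Cr^{-6}$ for every $p$. A member of the closest pair thus has auxiliary interaction energy at least $r^{-12}/(2A)-Cr^{-6}\ge-C$. Removing it and repeating, we obtain from (1)

$$H\ge\frac1{2A}\sum_{\{p,p'\}}\rho^{-12}+\sum_p\big(W(p)+A\big)-CN.\tag{12}$$

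**A lower bound on the integral.** Let $\bar z$ be the uniform average of $e^{-\beta H}$ over $\Omega^N$. Place the particles successively where $W\le A$, at mutual distances at least $(16A^2)^{-1/3}$. At least a fraction $1/(2A)$ of the cell is available at each step, and every resulting configuration has $H\le CN$. Since $\beta\ge1/A$,

$$\bar z\ge e^{-C\beta N}.\tag{13}$$

We may therefore choose $E=C_1N_*$ such that $e^{-\beta E}\le\varepsilon\bar z/100$.

**Configurations with $H\le E$ are dispersed.** By (12), they satisfy $\sum\rho^{-12}\le C_2N_*$ for a constant $C_2\ge1$. Consider $m\ge2$ particles in a ball of radius $r$, and put $r_0=[m/(8C_2N_*)]^{1/12}\le1$.

At most $m/8$ pairs are closer than $r_0$. Deleting one member of each leaves at least $7m/8>1$ particles at mutual distances at least $r_0$. Hence $2r\ge r_0$. Packing gives $m\le Cr^3/r_0^3$ in general and $m\le Cr^2/r_0^3$ in a slab. Consequently,

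$$r\ge c\,m^{1/3}(m/N_*)^{1/12}\quad(d=3),\qquad r\ge c\,m^{1/2}(m/N_*)^{1/8}\quad(d=2).$$

Both imply (3) when $c_0$ is small enough.

**Discretization.** Take $h=c\varepsilon/[(1+\beta)N_*^4]$. Divide each cell edge into equal pieces with lengths between $h$ and $2h$, and use the centers of the resulting grid cells as sites. Let $\hat X$ be the configuration obtained by moving each particle to the center of its grid cell.

Suppose that $H(X)\le E$ or $H(\hat X)\le E$. By (12), all pair distances remain at least $cN_*^{-1/12}$ during this motion. By (12) and the Lipschitz condition, all values of $W$ remain at most $CN_*$. It follows that

$$\beta|H(X)-H(\hat X)|\le C\beta\big(N^2N_*^{13/12}+NN_*^2\big)h\le\varepsilon/100.$$

Otherwise, both Boltzmann factors are at most $e^{-\beta E}$. In either case,

$$\big|e^{-\beta H(X)}-e^{-\beta H(\hat X)}\big|\le\frac{\varepsilon}{50}e^{-\beta H(X)}+e^{-\beta E}.$$

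Averaging shows that the grid changes $Z$ by a relative amount of at most $3\varepsilon/100$. Coincident particles have zero weight. The grid value is therefore $v^N$ times the sum over unlabeled configurations on distinct sites, where $v$ is the volume of a grid cell.

Grid configurations that are not dispersed have $H>E$, so they contribute at most $\varepsilon Z/100$. Proposition 3 now gives $Z$ to relative error $\varepsilon$, with (13) making the arithmetic error negligible. Since $\chi=0$ for $J\equiv0$ and $\chi\le C\Lambda$ otherwise, the running times are those of Theorem 1.

### 3.2 Lattice Systems

Take $h=1/A$, so that $\chi\le C$. A ball of radius $r$ containing $m\ge2$ sites has $m\le Cr^d$. Every configuration is therefore dispersed when $c_0$ is small enough.

Moreover, every finite energy satisfies $|H|\le CN^2$. Thus $Z$ is either zero or at least $e^{-C\beta N^2}$. Proposition 3 distinguishes these cases and gives relative error $\varepsilon$ within the time (2).

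The lattice Hamiltonians in [1] have $K=0$, and their energies are multiples of a fixed unit. For such models, Steps 4 and 5 are unnecessary and (11) is exact, even for imaginary $\beta$. A discrete Fourier transform over $O(N^2)$ imaginary values, followed by rounding to integers, recovers the **exact density of states** within the same bound with $b=1$.

### 3.3 Heat Capacities

We have $C_V/k_{\rm B}=\beta^2(\ln Z)''$. On a lattice, the bound $|H|\le CN^2$ gives $|(\ln Z)'''|\le CN^6$. For atomistic systems, (12) gives $H\ge-CN$, and (13) bounds the Gibbs probability of $H>u$ by $e^{-\beta(u-CN)}$. The same derivative bound follows.

Use a forward second difference of $\ln Z$ with step $\zeta=c\varepsilon/[(1+\beta)^2N^6]$. Compute its three values of $Z$ to relative error $\varepsilon'=c\varepsilon\zeta^2/(1+\beta)^2$. The error in $C_V/k_{\rm B}$ is at most

$$C\beta^2\big(\zeta N^6+\varepsilon'/\zeta^2\big)\le\varepsilon.$$

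These choices change $\Lambda$ by only a constant factor. This completes the proof of Theorem 1. ∎

The same moment bounds give $|\partial_\beta C_V|/k_{\rm B}\le C(1+\beta)^2N^6$. A grid of $e^{C\Lambda}$ inverse temperatures therefore determines the entire curve on $[1/A,\beta]$ to uniform error $\varepsilon$, within the same time bound. If an interior estimate exceeds those at both ends of an interval by more than $2\varepsilon$, that interval provably contains a peak.

### 3.4 Discussion of the Demonstrations

The table compares logarithms of running times at fixed temperature and inverse-polynomial tolerance. Coverage or density is fixed except in the first row.

| System | Standard method with a guarantee | This work |
|---|---|---|
| Finite-range lattice gas, $M$ polynomial in $N$ | $O(N\ln(eM/N))$ by enumeration; $O(M^{1-1/d})$ by transfer matrix | $O(N^{1-1/d})$ |
| Coulomb, dipolar or power-law lattice gas | $O(N)$ | $O(N^{1-1/d})$ |
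| Continuous LJ mixture | $O(N\ln N)$ by quadrature | $O(N^{1-1/d})$ |
| Continuous LJ mixture with a shifted cutoff | $O(N\ln N)$ by quadrature | $O(N^{1-1/d}\ln N)$ |

For finite-range lattices at fixed coverage, the theorem only matches the known transfer-matrix order. Both lattice examples and the LJ(111) example of [1] have $d=2$ when enlarged laterally.

A standard wiring argument, of the kind used in [19], shows what an improvement of the power $1-1/d$ would require.

**Proposition 4.** *Let $0<\gamma<1-1/d$. Suppose that $Z$ could be approximated to relative error $1/2$, at one fixed $\beta$, for all fully occupied three-species lattice models on rectangular grids, in time $\exp[O(N^{1-1/d-\gamma})]$. Then graphs with $m$ edges could be tested for 3-colorability in time $\exp[O(m^{1-\gamma d/(d-1)})]$.*

*Proof.* Put $k=\lceil(2m)^{1/(d-1)}\rceil$. Place one token for each half-edge along a Hamiltonian path of the $(d-1)$-dimensional grid of side $k$, with the half-edges of each vertex consecutive.

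Any permutation of a $k$-vertex path or a $k\times k$ grid can be realized in at most $3k$ rounds of disjoint neighboring swaps [20]. Use these rounds to make the two halves of every edge consecutive. Stacking the rounds gives $N=\Theta(k^d)$ sites, all of which are to be occupied.

Interpret species as colors, and use $J=+\infty$ to require:

- equal colors at successive positions of each token;
- equal colors on consecutive half-edges of a vertex in the first layer;
- different colors on the two halves of each edge in the last layer.

All these constraints act at distance one. Some composition has $Z>0$ exactly when the graph is 3-colorable, and there are $O(N^2)$ compositions. ∎

Such a power saving would go well beyond the recently announced $2^{O(m/\sqrt{\log m})}$ algorithms [11, 12]. Proposition 4 is a reduction for the general lattice class. It gives no lower bound for the LJ potential itself.

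## 4. Conclusions and Outlook

Partition functions and heat-capacity curves of interfacial systems can be computed with guaranteed errors, in subexponential time and polynomial memory. The algorithm chooses a surface that is sparsely populated at every scale, converts the strong couplings across it into one-body fields, and expands the weak couplings jointly. This improves the exponential reference calculation of FreeBird.jl and extends it to infinite-range and continuous models.

The improvement is asymptotic. The constants and the $\Lambda^6$ term are large, and we do not expect this construction to compete at the particle numbers studied in [1]. It remains open whether the constants can be made practical, whether the logarithm caused by a nonsmooth cutoff can be removed, and whether the method extends to many-body potentials.
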